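\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\renewcommand{\k}{\kappa}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\mathrm{v}_0}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\Var}{Var}

\title[Sharp quenched tail asymptotics]
{Sharp quenched tail asymptotics for one-dimensional random walks in random environments: from the central limit theorem to slowdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

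\begin{document}

\begin{abstract}
We study the quenched distribution of a transient one-dimensional random walk in an i.i.d.\ random environment with tail exponent $\k$. Earlier work gives the optimal additive error in the quenched central limit theorem, and the exponent in the stretched exponential decay of slowdown probabilities. We find the quenched probability that the walk is late in reaching $n$ up to a factor $1+o(1)$. For $\k>2$ the asymptotics are uniform from the central limit scale to beyond the large deviation scale, and they change from Gaussian to exponential at a random delay of order $n^{1-1/\k}$. The exponential regime is obtained for every $\k>0$. Consequences include the exact range in which the quenched CLT has small relative error, a necessary and sufficient condition for Gaussian quenched moderate deviations, and the limit law and almost sure envelopes of the quenched slowdown probabilities.
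\end{abstract}

\maketitle

\section{Introduction}

A transient random walk in a random environment (RWRE) on $\Z$ is held up by rare stretches in which the drift points the wrong way. These traps cause the non-Gaussian limit laws of \cite{KKS}, and they remain visible when the walk does satisfy a central limit theorem (CLT). In a fixed typical environment their effect has been measured at two scales. At the scale of the CLT, Ahn and Peterson \cite{AP19,AP20} found the optimal Berry-Esseen rate, which can be slower than $n^{-1/2}$. At the scale of large deviations, Gantert and Zeitouni \cite{GZ} showed that the probability of moving at less than the typical speed decays like a stretched exponential.

Neither result gives the size of a small probability. A polynomial additive error is larger than the Gaussian tail as soon as the deviation exceeds a multiple of $\sqrt{n\log n}$, and the slowdown estimates do not determine the probability even up to logarithmic equivalence. In this paper we obtain asymptotics with vanishing \emph{relative} error at both of these scales and at all scales between them.

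\subsection{One-dimensional RWRE and previous results}

Let $\w=(\w_x)_{x\in\Z}\in(0,1)^\Z$ be an environment, with law $P$ and expectation $E$. Under the \emph{quenched} law $P_\w^z$ the Markov chain $\{X_k\}_{k\ge0}$ starts from $z$ and moves from $x$ to $x+1$ with probability $\w_x$, and otherwise to $x-1$. We omit the superscript when $z=0$. Put
\[
 \rho_x=\frac{1-\w_x}{\w_x},\qquad T_x=\inf\{k\ge0: X_k=x\},\qquad V_n=\Var_\w(T_n).
\]
The following standard assumptions are in force throughout.

\begin{asm}
The variables $\w_x$ are i.i.d.\ under $P$.
\end{asm}
\begin{asm}
$E[\log\rho_0]<0$, and $E[\rho_0^\k]=1$ for some $\k\in(0,\infty)$.
\end{asm}
\begin{asm}
$P(\log\rho_0\in a\Z)<1$ for all $a>0$, and $E[\rho_0^\k\log\rho_0]<\infty$.
\end{asm}

The walk is then transient to the right. If $\k>1$ it has a speed $\vp>0$, and $E_\w[T_n]/n\to1/\vp$, $P$-a.s.\ \cite{Sol}. If $\k>2$, then
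\begin{equation}\label{qvar}
 V_n/n\to\s^2:=E[\Var_\w(T_1)]\in(0,\infty),\quad P\text{-a.s.},
\end{equation}
and $F_{n,\w}(u)=P_\w(T_n\le E_\w[T_n]+u\sqrt{V_n})$ converges $P$-a.s.\ to the standard normal distribution function $\Phi(u)$ \cite{Ali,Gol07,Pet}. The rate of convergence is known.

\begin{thm}[\cite{AP19,AP20}]\label{th:AP}
The error $\|F_{n,\w}-\Phi\|_\infty$ is $P$-a.s.\ of order $n^{-1/2}$ if $\k>3$, and is of order $n^{-1/2}\log n$ in probability if $\k=3$. If $\k\in(2,3)$, then $P$-a.s.\ the sequence $n^{\frac32-\frac3\k}\|F_{n,\w}-\Phi\|_\infty$ is $o(n^\e)$ for all $\e>0$, with lower limit $0$ and upper limit $\infty$.
\end{thm}

At the other end, the rate function in the quenched large deviation principle \cite{GdH,CGZ} vanishes on $[0,\vp]$. The decay of slowdown probabilities is described by the next theorem, proved under technical assumptions that vary slightly between the two papers.

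\begin{thm}[\cite{GZ,AP16}]\label{th:GZ}
Let $\k>1$ and $v\in(0,\vp)$. Then $P$-a.s.\ $-\log P_\w(X_n<vn)=n^{1-1/\k+o(1)}$, and the ratio of the left side to $n^{1-1/\k}$ has lower limit $0$ and upper limit $\infty$.
\end{thm}

The oscillation had earlier been proved in \cite{Gan} for environments with one-way nodes. Fribergh, Gantert and Popov \cite{FGP} found the exponent for sublinear slowdowns: if $0<\nu<1\wedge\k$, then
\begin{equation}\label{fgp}
 \lim_{n\to\infty}\frac{\log(-\log P_\w(X_n<n^\nu))}{\log n}=\Big(1-\frac\nu\k\Big)\wedge\frac{\k}{\k+1},\quad P\text{-a.s.}
\end{equation}
Exact constants are known for the averaged law \cite{BD}, and for the quenched law when the slowest local drift is zero \cite{PP}, a case in which no finite $\k$ exists. To our knowledge they have not been obtained for the quenched law under the assumptions above.

\subsection{Main results}

The asymptotics involve finitely many cumulants and a spectrum. Let $r=\fl\k$, let $\chi_{k,n}$ be the $k$-th cumulant of $T_n$ under $P_\w$, and set
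\[
 K_n(\theta)=\sum_{k=1}^r\chi_{k,n}\frac{\theta^k}{k!},\qquad \cE_r(z)=(1-z)\exp\Big(\sum_{k=1}^r\frac{z^k}{k}\Big).
\]
Let $m_n=\fl{n/(\log n)^4}$, and consider the walk on $\{-m_n,\dots,n-1\}$ that is reflected at $-m_n$ and killed at $n$. Write the positive eigenvalues of its transition matrix as $e^{-\la_{n,1}}>e^{-\la_{n,2}}>\cdots$, and define
\[
 \la_n=\la_{n,1},\qquad t_n^*=K_n'(\la_n),\qquad \Psi_n(\theta)=\Big(1-\frac{\theta}{\la_n}\Big)\prod_{j\ge1}\cE_r\Big(\frac{\theta}{\la_{n,j}}\Big)^{-1}.
\]
The singularity of $\Psi_n$ at $\la_n$ is removable. One may think of $\la_n$ as the rate of escape from the deepest trap before $n$. Finally, let $\cM(a)=e^{a^2/2}(1-\Phi(a))$, and fix any $\gamma$ with
\[
 \max\{1,1/\k\}<\gamma<1+1/\k .
\]
We write $A_n\simeq B_n$, uniformly over a range of parameters, if the supremum of $|A_n/B_n-1|$ over that range tends to $0$ in $P$-probability.

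Our first theorem covers every time from $E_\w[T_n]=K_n'(0)$ to $n^\gamma$.

\begin{thm}\label{th:main}
Let $\k>2$.
\begin{enumerate}
\item Uniformly in $\theta\in[0,\la_n]$, with $t=K_n'(\theta)$,
\[
 P_\w(T_n>t)\simeq e^{K_n(\theta)-\theta t}\,\Psi_n(\theta)\Big\{\cM\big(\theta\sqrt{V_n}\big)+\cM\big((\la_n-\theta)\sqrt{V_n}\big)\Big\}.
\]
\item Uniformly in $t\in[t_n^*,n^\gamma]$,
\[
 P_\w(T_n>t)\simeq e^{K_n(\la_n)-\la_nt}\,\Psi_n(\la_n)\,\Phi\Big(\frac{t-t_n^*}{\sqrt{V_n}}\Big).
\]
\item For any $A>0$, uniformly in $\theta\in[-An^{-1/\k},0]$, with $t=K_n'(\theta)$,
\[
 P_\w(T_n\le t)\simeq e^{K_n(\theta)-\theta t}\,\frac{\Psi_n(\theta)}{1-\theta/\la_n}\,\cM\big(|\theta|\sqrt{V_n}\big).
\]
\end{enumerate}
\end{thm}

The second theorem extends the exponential regime to all $\k$, passes to the position of the walk, and identifies the random quantities in the limit. Let $W=\sum_{k\ge0}\rho_0\cdots\rho_k$. By the theorem of Kesten \cite{Kes} and Goldie \cite{Gol91},
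\begin{equation}\label{kesten}
 P(W>y)\sim C_Wy^{-\k}\ \text{ as }y\to\infty,\qquad C_W=\frac{E[(1+W)^\k-W^\k]}{\k E[\rho_0^\k\log\rho_0]}\in(0,\infty).
\end{equation}
Put $c_0=2^\k\k E[\rho_0^\k\log\rho_0]\,C_W^2$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a rate one Poisson process on $(0,\infty)$.

\begin{thm}\label{th:allk}
Let $\k>0$ and let $h_n\to\infty$.
\begin{enumerate}
\item $P_\w(T_n>t)\simeq \Psi_n(\la_n)\,e^{K_n(\la_n)-\la_nt}$, uniformly in $t\in[t_n^*+h_n\sqrt{V_n},\,n^\gamma]$.
\item $P_\w(X_t<n)\simeq P_\w(T_n>t)$, uniformly over integers $t\in[0,n^\gamma]$.
\item Under $P$, the pair $(n^{1/\k}\la_n,\Psi_n(\la_n))$ converges in distribution to
\[
 \bigg(\Big(\frac{\Gamma_1}{c_0}\Big)^{1/\k},\ e^{-\sum_{k=1}^r1/k}\prod_{j\ge2}\cE_r\big((\Gamma_1/\Gamma_j)^{1/\k}\big)^{-1}\bigg).
\]
\end{enumerate}
\end{thm}

A first consequence is the exact range of validity of the quenched CLT. Let $z_n$ be $n^{\frac12-\frac1\k}$ if $\k\in(2,3)$, $n^{1/6}(\log n)^{-1/3}$ if $\k=3$, and $n^{1/6}$ if $\k>3$. Thus $z_n^{-3}$ is the rate in Theorem \ref{th:AP}.

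\begin{cor}\label{cor:cramer}
Let $\k>2$.
\begin{enumerate}
\item For deterministic $u_n>0$, we have $1-F_{n,\w}(u)\simeq1-\Phi(u)$ uniformly in $u\in[0,u_n]$ if and only if $u_n=o(z_n)$. In that case also $F_{n,\w}(-u)\simeq\Phi(-u)$ in the same range.
\item Let $\k<3$, $w>0$ and $\xi_j=\s^{-1}(c_0/\Gamma_j)^{1/\k}$. Under $P$,
\[
 \frac{1-F_{n,\w}(wz_n)}{1-\Phi(wz_n)}\Longrightarrow
 \begin{cases}\displaystyle\prod_{j\ge1}\frac{e^{-w\xi_j-w^2\xi_j^2/2}}{1-w\xi_j}&\text{if }w\xi_1<1,\\[2mm] \infty&\text{otherwise,}\end{cases}
\]
and $F_{n,\w}(-wz_n)/\Phi(-wz_n)\Rightarrow\prod_j\cE_2(-w\xi_j)^{-1}$.
\end{enumerate}
\end{cor}

On the logarithmic scale we obtain almost sure statements.

\begin{thm}\label{th:as}
Let $h_n\to\infty$ and $\e>0$. The following hold $P$-a.s.
\begin{enumerate}
\item If $\k>2$, then uniformly in $y\in[h_n\sqrt n,n^\gamma]$,
\[
 -\log P_\w(T_n>E_\w[T_n]+y)\sim H_n(y):=\frac{y^2-(y-\s^2n\la_n)_+^2}{2\s^2n},
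\]
while $-\log P_\w(T_n<E_\w[T_n]-y)\sim y^2/(2\s^2n)$ uniformly in $y\in[h_n\sqrt n,n/h_n]$.
\item For every $\k>0$, uniformly in $y\in[n^{\max\{1/\k,1-1/\k\}+\e},n^\gamma]$,
\[
 -\log P_\w(T_n>E_\w[T_n]+y)\sim\la_ny.
\]
\end{enumerate}
\end{thm}

A quenched moderate deviation principle was studied through the hitting time decomposition in \cite{HW}. The next corollary gives the exact scales on which such a principle survives in the presence of traps.

\begin{cor}\label{cor:mdp}
Let $\k>2$, and let $u_n\to\infty$ with $\sqrt n/u_n$ non-decreasing. If $\sum_n(u_n/\sqrt n)^\k<\infty$, then $P$-a.s.
\[
 \lim_{n\to\infty}u_n^{-2}\log\big(1-F_{n,\w}(wu_n)\big)=-w^2/2\quad\text{for all }w>0.
\]
If the series diverges, then $P$-a.s.\ the upper limit of this sequence is $0$ for all $w>0$.
\end{cor}

Our last result is the sharp form of Theorem \ref{th:GZ}.

\begin{thm}\label{th:slow}
Let $\k>1$ and $v\in(0,\vp)$. Put $L_n=-\log P_\w(X_n<vn)$ and $a_v=(1-v/\vp)(c_0v)^{-1/\k}$.
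\begin{enumerate}
\item Under $P$, $n^{-1+1/\k}L_n\Rightarrow a_v\Gamma_1^{1/\k}$.
\item $\displaystyle\limsup_{n\to\infty}\frac{L_n}{n^{1-1/\k}(\log\log n)^{1/\k}}=a_v$, $P$-a.s.
\item If $b_n>0$ is non-decreasing, then $P$-a.s.\ $\liminf_n b_nL_n/n$ equals $\infty$ or $0$ according as $\sum_nb_n^{-\k}$ converges or diverges.
\end{enumerate}
\end{thm}

The bounds in \cite{AP19,AP20} use the decomposition of $T_n$ into crossing times of single bonds. This decomposition is poorly suited to exponential tilting, since one deep trap is spread over many summands. We use instead the factorization of birth and death passage times into geometric variables indexed by eigenvalues, which goes back to Karlin and McGregor \cite{KM}; see also \cite{Fil,Mic}. We remove the largest factor and tilt the rest. The remaining sum can be tilted all the way to $\la_n$, and for $\k>2$ it obeys a local limit theorem there. The removed factor is then restored by an explicit convolution. The appearance of a limiting function next to the Gaussian term is in the spirit of mod-Gaussian convergence \cite{FMN}, although here that function is random and has poles.

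As an input we need the law of the smallest $\la_{n,j}$. The power law for their density was predicted in \cite{BCGL}, and related bounds for random hopping models are in \cite{DS,DSS}. Poisson limits for the depths of traps were proved in \cite{PS,DG,ESTZ}, and $c_0$ is the constant underlying the stable laws of \cite{ESZ}. These results do not give the statements about eigenvalues that we need, so Section \ref{sec:rates} proves them from \eqref{kesten}, using Sturm oscillation and a Riccati recursion of the type studied in \cite{DH}.

\subsection{Discussion and further questions}

When $\k>2$ we have $t_n^*-E_\w[T_n]\sim\s^2n\la_n$, which is of order $n^{1-1/\k}$. Informally, a smaller delay is shared by the whole path, while any delay beyond this amount is spent in the deepest trap. Theorem \ref{th:main} shows that the change takes place in a window of width $\sqrt n$.

The upper limit $1+1/\k$ for $\gamma$ is natural. It corresponds to $\nu=\k/(\k+1)$ in \eqref{fgp}, where it becomes worthwhile for the walk to backtrack to a deeper trap. We do not treat that regime.

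Theorems \ref{th:main} and \ref{th:allk} hold in probability. An almost sure version of the hitting time formulas would require a quantitative lower bound on $\la_{n,2}-\la_{n,1}$, which we do not have. It would also be interesting to treat lattice distributions, and walks with bounded jumps, for which the geometric factorization is not available.

\section{Notation and preparatory lemmas}

The letters $c,C$ denote positive constants that may change from line to line. For $i\le j$ let
\[
 \Pi_{i,j}=\prod_{k=i}^j\rho_k,\qquad W_{i,j}=\sum_{k=i}^j\Pi_{k,j},\qquad W_j=\sum_{k\le j}\Pi_{k,j},\qquad R_i=\sum_{k\ge i}\Pi_{i,k}.
\]
Both $W_j$ and $R_i$ have the law of $W$. Our assumptions imply that $P(\rho_0>1)>0$, and that $E[\rho_0^p]<1$ and $E[W^p]<\infty$ for $0<p<\k$.

For an integer interval $I=[a,b]$, consider the walk on $\{a-1,\dots,b\}$ reflected at $a-1$ and killed at $b+1$. Let $e^{-\la_1(I)}>e^{-\la_2(I)}>\cdots$ be the positive eigenvalues of its transition matrix. There are at most $|I|$ of them, and we set $\la_j(I)=\infty$ for the remaining $j$. Define
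\[
 \beta_j(I)=\frac1{e^{2\la_j(I)}-1},\qquad N_I(x)=\#\{j:\beta_j(I)\ge x\},
\]
and note that
\begin{equation}\label{lb}
 2\beta_j(I)\le1/\la_j(I)\le2\beta_j(I)+1 .
\end{equation}
We write $\la_{n,j},\beta_{n,j}$ for the values on $[-m_n+1,n-1]$, in agreement with the introduction, and $\la'_{n,j},\beta'_{n,j}$ for those on $[-m_n+1,-1]$. Let $\bar T_n$ be the hitting time of $n$ from $0$ after $\w_{-m_n}$ is replaced by $1$. For $x>0$ consider the recursion
\begin{equation}\label{ric}
 Y_k=\rho_k\,\frac{1+Y_{k-1}}{1-Y_{k-1}/x}.
\end{equation}
The right side increases with $Y_{k-1}\in[-1,x)$, and for $Y_{k-1}\in[0,x)$ it is non-increasing in $x$. The next lemma collects classical facts. Its proof is in Appendix \ref{app}.

\begin{lem}\label{lem:spec}
Let $I=[a,b]$.
\begin{enumerate}
\item Each $\beta_j(I)$ is non-decreasing in $I$ under inclusion, and $\sum_j\beta_j(I)\ge\sum_{i\in I}\rho_i$.
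\item Run \eqref{ric} from $Y_{a-1}=0$. Then $\beta_1(I)<x$ if and only if $Y_k<x$ for all $k\in I$. If $x$ is none of the numbers $\beta_j([a,k])$, $k\in I$, then $N_I(x)=\#\{k\in I:Y_k>x\}$.
\item Given $\w$, the variable $\bar T_n$ has the law of $n+2\sum_jB_jG_j$, with the sum over $j$ such that $\beta_{n,j}>0$. Here all variables are independent, $B_j$ is Bernoulli with mean $1-\beta'_{n,j}/\beta_{n,j}$, and $G_j$ is geometric on $\{0,1,\dots\}$ with mean $\beta_{n,j}$.
\end{enumerate}
\end{lem}

We identify $\bar T_n$ with this sum and keep the notation $P_\w$ for its law. Let
\[
 \psi_\la(z)=\log\frac{1-e^{-2\la}}{1-e^{2(z-\la)}},\qquad\text{so that}\qquad\psi_\la''(z)=\frac1{\sinh^2(\la-z)},
\]
with $\psi_\infty=0$. For $\operatorname{Re}z<\la_n$ we then have
\begin{equation}\label{cgf}
 \Lambda_n(z):=\log E_\w[e^{z\bar T_n}]=nz+\sum_j\big(\psi_{\la_{n,j}}(z)-\psi_{\la'_{n,j}}(z)\big).
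\end{equation}
The reflection has very little effect.

\begin{lem}\label{lem:refl}
There is $c>0$ such that $P$-a.s., for all large $n$,
\[
 \max_{0\le x\le2n}P_\w^x(T_{x-m_n}<\infty)\le e^{-cm_n}\quad\text{and}\quad\sup_t|P_\w(T_n>t)-P_\w(\bar T_n>t)|\le e^{-cm_n}.
\]
Moreover, $P$-a.s.\ the $k$-th quenched cumulants of $T_n$ and $\bar T_n$ differ by $o(1)$ for each $k$.
\end{lem}

\begin{proof}
The gambler's ruin formula gives $P_\w(T_{-m}<\infty)\le\Pi_{-m+1,-1}R_0$. For $0<p<\k$ the $p$-th moment of this bound decays exponentially in $m$, so the first claim follows from the Borel-Cantelli lemma. Deleting the excursions below $-m_n$ couples the two walks so that $\bar T_n\le T_n$, with equality unless $T_{-m_n}<\infty$. This gives the second claim, and also
\[
 0\le E_\w[T_n^k]-E_\w[\bar T_n^k]\le E_\w[T_n^{2k}]^{1/2}e^{-cm_n/2}.
\]
By \cite[Lemma 2.1]{AP19}, $E[E_\w[T_1^m]^p]<\infty$ whenever $p<\k/m$. Hence each quenched moment of $T_n$ grows at most polynomially in $n$, $P$-a.s. Cumulants are polynomials in moments, and the last claim follows.
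\end{proof}

\section{The smallest escape rates}\label{sec:rates}

Under $P$ the recursion \eqref{ric} is a Markov chain. Let $\bP_y$ be its law when $Y_0=y\in[0,x)$, and let $\zeta=\min\{k\ge1:Y_k\ge x\}$. By Lemma \ref{lem:spec},
\[
 P(\beta_1([1,n])<x)=\bP_0(\zeta>n).
\]
Set $d(y)=(1+y)^\k-y^\k$ and $c_*=C_WE[d(W)]$. By \eqref{kesten}, $c_0=2^\k c_*$.

\begin{prop}\label{prop:chain}
Let $x\to\infty$ and $y=y(x)=o(x)$.
\begin{enumerate}
\item Under $\bP_y$, $\zeta/x^\k$ converges in law to an exponential variable of rate $c_*$.
\item If $nx^{-\k}\to\infty$, then $-\log\bP_y(\zeta>n)\sim c_*nx^{-\k}$.
\item There is $C$ such that $\bP_0(\zeta\le n)\le Cnx^{-\k}$ for all $n\ge1$ and $x>0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a moment bound.} Fix $p$ with $(\k-1)_+<p<\k$, and let $\mu_k=\bE_y[Y_k^p;\zeta>k]$. Choose $\delta,a\in(0,1)$ and $C$ such that $E[\rho_0^p](1+u)^p(1-\delta)^{-p}\le au^p+C$ for all $u\ge0$. Separating the cases $Y_k\le\delta x$ and $Y_k>\delta x$ gives
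\[
 \mu_{k+1}\le a\mu_k+C+x^p\,\bP_y(\zeta>k,\,Y_k>\delta x).
\]
We have $Y_{k+1}\ge\rho_{k+1}Y_k$ for $k<\zeta$, and $P(\Pi_{1,k_0}\ge1/\delta)>0$ for some $k_0$. The last probability is therefore at most $C\,\bP_y(k<\zeta\le k+k_0)$, whose sum over $k$ is bounded. Since $\mu_0\le x^p$,
\begin{equation}\label{mom}
 \sum_{k<\ell}\mu_k\le C(\ell+x^p)\quad\text{for all }\ell.
\end{equation}
By averaging over $\ell$, for any $s>0$ and $A_x\to\infty$ we can choose integers $\ell=\ell(x)$ with
\begin{equation}\label{goodl}
 \ell\sim sx^\k\quad\text{and}\quad\mu_\ell=o(A_x).
\end{equation}

\emph{Step 2: averages along the chain.} Let $\ell\sim sx^\k$. Suppose that $0\le\varphi_x\le Cd$ on $[0,x)$, and that $\varphi_x$ converges locally uniformly to a continuous function $\varphi$. We claim that
\begin{equation}\label{erg}
 \bE_y\Big[\sum_{k<\zeta\wedge\ell}\varphi_x(Y_k)\Big]=E[\varphi(W)]\,\bE_y[\zeta\wedge\ell]+o(x^\k).
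\end{equation}
Since $d(u)=o(u^p)$ as $u\to\infty$, \eqref{mom} reduces this to the case of a fixed continuous function $\varphi$ with compact support.

Fix $j$ and $M$. On $\{\zeta>k,\,Y_{k-j}\le M\}$ the value $Y_k$ lies between $W_{k-j+1,k}$ and the result of running \eqref{ric} for $j$ steps from $M$. As $x\to\infty$ the latter tends to $W_{k-j+1,k}+M\Pi_{k-j+1,k}$. Also $W_k=W_{k-j+1,k}+\Pi_{k-j+1,k}W_{k-j}$, and $\Pi_{1,j}\to0$. Hence, for each $\e>0$,
\[
 \lim_{j\to\infty}\limsup_{x\to\infty}\sup_{k\ge j}\bP_y\big(\zeta>k,\ Y_{k-j}\le M,\ |Y_k-W_k|>\e\big)=0.
\]
By \eqref{mom}, the expected number of $k\in[j,\zeta\wedge\ell)$ with $Y_{k-j}>M$ is at most $CM^{-p}x^\k$. So $Y_k$ may be replaced by $W_k$ in \eqref{erg}. Finally, the ergodic theorem gives $\max_{i\le\ell}|\sum_{k<i}(\varphi(W_k)-E[\varphi(W)])|=o(\ell)$ in $L^1$, which proves the claim.

\emph{Step 3: two test functions.} Fix $\e\in(0,1/2)$. Let $\Theta$ be independent of $W$ and uniform on either $[1-\e,1]$ or $[1,1+\e]$, and define
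\[
 f(u)=P(u(1+W)\ge\Theta),\qquad g(u)=P(uW\ge\Theta).
\]
Since $W_1=\rho_1(1+W_0)$, we have $E[f(\rho_0u)]=g(u)$. Thus, for $0\le z<x$,
\[
 \bE_z[f(Y_1/x)]=g\Big(\frac z{x-z}\Big)+\Delta_x(z),\qquad\Delta_x(z):=g\Big(\frac{1+z}{x-z}\Big)-g\Big(\frac z{x-z}\Big).
\]
With $u=z/x$,
\[
 g\Big(\frac z{x-z}\Big)=P(uW\ge\Theta-u\Theta)\quad\text{and}\quad f(u)=P(uW\ge\Theta-u).
\]
The first is at most the second when $\Theta\le1$, and in that case $f=1$ on $[1,\infty)$. The first is at least the second when $\Theta\ge1$. Optional stopping at $\zeta\wedge\ell$ therefore gives
\begin{align}
 \bP_y(\zeta\le\ell)&\le\bE_y\Big[\sum_{k<\zeta\wedge\ell}\Delta_x(Y_k)\Big]+f(y/x)&&\text{if }\Theta\le1,\label{up}\\
 \bP_y(\zeta\le\ell)&\ge\bE_y\Big[\sum_{k<\zeta\wedge\ell}\Delta_x(Y_k)\Big]-\bE_y[f(Y_\ell/x);\zeta>\ell]&&\text{if }\Theta\ge1.\label{down}
\end{align}

By \eqref{kesten}, $g(u)\sim C_WE[\Theta^{-\k}]u^\k$ as $u\to0$. Hence $x^\k\Delta_x\to C_WE[\Theta^{-\k}]\,d$ locally uniformly. The density of $\Theta$ is bounded and supported in $[1/2,3/2]$, so
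\[
 g'(u)\le Cu^{-1}P(W\ge1/(2u))\le C\min\{u^{\k-1},u^{-1}\}.
\]
Using the first bound for $z\le x/2$ and the second for $z>x/2$, we get $x^\k\Delta_x\le Cd$ on $[0,x)$. So \eqref{erg} applies to $\varphi_x=x^\k\Delta_x$.

Since $f(u)\le Cu^p$, the last terms in \eqref{up} and \eqref{down} tend to zero if $\ell$ is chosen as in \eqref{goodl} with $A_x=x^p$. Letting $x\to\infty$ and then $\e\to0$, we obtain
\[
 \bP_y(\zeta\le\ell)=c_*x^{-\k}\,\bE_y[\zeta\wedge\ell]+o(1).
\]
Any subsequential limit $Q$ of the monotone functions $s\mapsto\bP_y(\zeta>sx^\k)$ thus satisfies $1-Q(s)=c_*\int_0^sQ$ at its continuity points. Hence $Q(s)=e^{-c_*s}$, which proves (1).

\emph{Step 4: long and short times.} Monotonicity and the Markov property give
\begin{equation}\label{submult}
 \bP_y(\zeta>j\ell)\le\bP_0(\zeta>\ell)^j .
\end{equation}
With $\ell\sim x^\k$, this and (1) give the upper bound on the probability in (2). For the lower bound we may assume, by monotonicity, that $y\to\infty$. Choose $\ell$ as in \eqref{goodl} with $s=1$ and $A_x=y^p$. Then $q:=\bP_y(\zeta>\ell,\,Y_\ell\le y)\to e^{-c_*}$, and $\bP_y(\zeta>j\ell)\ge q^j$ for every $j$. This proves (2).

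In (3) we may assume that $x$ is large and $n\le x^\k$. By (1) and \eqref{submult}, $c\le\bP_0(\zeta>x^\k)\le\bP_0(\zeta>n)^{\fl{x^\k/n}}$, and (3) follows on taking logarithms.
\end{proof}

We next pass from the largest $\beta_j$ to the whole sequence.

\begin{prop}\label{prop:pois}
We have $E[N_{[1,n]}(x)]\le Cnx^{-\k}$ for all $n$ and $x$. Moreover, in distribution in the sequence space $\ell^{r+1}$,
\[
 \big(n^{-1/\k}/\la_j([1,n])\big)_{j\ge1}\Longrightarrow\big((c_0/\Gamma_j)^{1/\k}\big)_{j\ge1}.
\]
\end{prop}

\begin{proof}
By monotonicity it is enough to consider levels $x$ that are not atoms of any of the countably many variables $\beta_j([1,k])$. Then $N_{[1,n]}(x)$ is a.s.\ the number of $k\le n$ with $Y_k>x$, where $Y_0=0$. Call these times explosions.

Suppose an explosion occurs at time $e$. Then $Y_{e+1}<0$. If $Y_{k-1}<-1$, then $Y_k<0$ and $|Y_k|\le\rho_k\min\{|Y_{k-1}|,x\}$. So the chain stays negative until the first time $e'$ at which it is in $[-1,0)$, and $e'\le e+j$ if $j\ge2$ and $x\Pi_{e+2,e+j}\le1$. Markov's inequality with a moment of order $p<\k$ shows that the conditional mean of $e'-e$ given the past is at most $C\log(2+x)$. After time $e'$, and until the next explosion, the chain is non-negative. It cannot explode before the chain restarted from $0$ at time $e'$ reaches $x$.

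Consequently $N_{[1,n]}(x)$ is stochastically dominated by the number of renewals in $[1,n]$ of a renewal process whose increments have the law of $\zeta$ under $\bP_0$. By Proposition \ref{prop:chain}(3) these increments dominate a uniform variable on $[0,x^\k/C]$, which gives the first claim. If $x\sim un^{1/\k}$, the renewal count converges to a Poisson variable by Proposition \ref{prop:chain}(1). It is at least $k$ with probability at most $\bP_0(\zeta\le n)^k$, so it is uniformly integrable, and
\begin{equation}\label{meanN}
 \limsup_{n\to\infty}E[N_{[1,n]}(x)]\le c_*u^{-\k}.
\end{equation}
For such $x$ we also see that the expected number of $k\le n$ with $Y_k\notin[0,x)$ is $O(\log n)$.

Now fix finitely many levels of the form $x\sim un^{1/\k}$, and an integer $L$. By averaging, there are deterministic times $0=k_0<\dots<k_L=n$ with $k_i/n\to i/L$ such that, with probability tending to one, $Y_{k_i}\in[0,x)$ for all $i<L$ and for each of the levels. On this event monotonicity forces an explosion in every block $J_i=[k_{i-1}+1,k_i]$ with $\beta_1(J_i)\ge x$. That is,
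\[
 N_{[1,n]}(x)\ge\hat N(x):=\#\{i\le L:\beta_1(J_i)\ge x\}.
\]
The $\beta_1(J_i)$ are independent, and $P(\beta_1(J_i)<x)\to\exp(-c_*u^{-\k}/L)$. Comparing $E[\hat N(x)]$ with \eqref{meanN}, we find that $\limsup_nP(N_{[1,n]}(x)\ne\hat N(x))=O(1/L)$. As $n\to\infty$ and then $L\to\infty$, the counts $\hat N(x)$ converge jointly to those of a Poisson process with mean $c_*u^{-\k}$ on $[u,\infty)$. Hence $(n^{-1/\k}\beta_j([1,n]))_j$ converges to $((c_*/\Gamma_j)^{1/\k})_j$ in finite-dimensional distributions.

Since $r+1>\k$, the first claim gives
\[
 E\Big[\sum_j\big(n^{-1/\k}\beta_j([1,n])\big)^{r+1}\mathbf 1_{\{\beta_j([1,n])\le\delta n^{1/\k}\}}\Big]\le C\delta^{r+1-\k},
\]
so the convergence holds in $\ell^{r+1}$. By \eqref{lb}, the sequences $(1/\la_j)$ and $(2\beta_j)$ differ in that norm by at most $n^{1/(r+1)}=o(n^{1/\k})$.
\end{proof}

The interval $[-m_n+1,n-1]$ has length asymptotic to $n$. So Proposition \ref{prop:pois} also holds for $(\la_{n,j})_j$, and Theorem \ref{th:allk}(3) follows from the continuous mapping theorem. We finish this section with almost sure estimates. Note that $\la_n$ is non-increasing for large $n$.

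\begin{prop}\label{prop:as}
Let $b_n>0$ be non-decreasing. The following hold $P$-a.s.
\begin{enumerate}
\item $\liminf_nb_n\la_n$ equals $\infty$ or $0$ according as $\sum_nb_n^{-\k}$ converges or diverges.
\item $\limsup_n(c_0n/\log\log n)^{1/\k}\la_n=1$.
\item $\la_n=n^{-1/\k+o(1)}$, $\beta'_{n,1}/\beta_{n,1}\to0$, and $\sum_j\la_{n,j}^{-p}\le n^{\max\{1,p/\k\}+o(1)}$ for all $p>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If the series converges, then $P(\beta_{2^{k+1},1}\ge\e b_{2^k})\le C\e^{-\k}2^kb_{2^k}^{-\k}$ is summable for each $\e>0$. Hence $\beta_{n,1}=o(b_n)$, and we apply \eqref{lb}.

Suppose the series diverges. Let $\nu_0=0$, $\nu_i=\min\{k>\nu_{i-1}:\Pi_{\nu_{i-1},k-1}<1\}$, and $M_i=\max_{\nu_{i-1}\le j<\nu_i}\Pi_{\nu_{i-1},j}$. The $M_i$ are i.i.d., $P(M_1>x)\sim cx^{-\k}$ by \cite{Igl}, and there is an integer $L$ such that $\nu_i<Li$ eventually. By Lemma \ref{lem:spec}(2) and \eqref{ric}, $\beta_1(I)\ge\Pi_{i,j}$ whenever $[i,j]\subset I$. Thus $\beta_{Li,1}\ge M_i$ eventually. Since $\sum_ib_{Li}^{-\k}=\infty$, the second Borel-Cantelli lemma gives $\limsup_iM_i/b_{Li}=\infty$.

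(2) Let $x_n=(c_*n/\log\log n)^{1/\k}$ and $a>1$. By Proposition \ref{prop:chain}(2), $P(\beta_{n,1}<x_n/a)=(\log n)^{-a^\k+o(1)}$. This is summable along every geometric sequence, so $\liminf_n\beta_{n,1}/x_n\ge1$.

For the converse, choose $\delta>0$ with $1+\delta<a^\k$. Let $n_k=\fl{\exp(k^{1+\delta})}$ and $y_k=(n_k/\log n_k)^{1/\k}$. Let $A_k$ be the event that \eqref{ric} with $x=ax_{n_k}$, started from $y_k$ at site $n_{k-1}-1$, stays below $x$ up to site $n_k-1$. These events are independent, and $P(A_k)=k^{-(1+\delta)a^{-\k}+o(1)}$. So infinitely many of them occur. By Proposition \ref{prop:chain}(3),
\[
 P\big(\beta_1([-m_{n_k}+1,n_{k-1}-1])\ge y_k\big)\le C(\log n_k)^{-3},
\]
which is summable. Hence, for large $k$, the recursion with level $y_k$ started from $0$ at $-m_{n_k}$ stays below $y_k$ up to site $n_{k-1}-1$. The recursion with the larger level $ax_{n_k}$ is smaller still. On $A_k$ it therefore stays below $ax_{n_k}$ up to $n_k-1$, so that $\beta_{n_k,1}<ax_{n_k}$. Thus $\liminf_n\beta_{n,1}/x_n=1$, which is (2) by \eqref{lb}.

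(3) The first claim follows from (1) and (2). Since $P(\beta'_{2^{k+1},1}\ge(2^k/k^2)^{1/\k})\le Ck^{-2}$, we have $\beta'_{n,1}=O((n/\log^2n)^{1/\k})=o(x_n)$, which gives the second. For $q<\k$, Proposition \ref{prop:pois} and $N_I\le|I|$ give $E[\sum_j\beta_{n,j}^q]\le Cn$. The Borel-Cantelli lemma along powers of two then yields $\sum_j\beta_{n,j}^q\le n\log^2n$ eventually. For $p\ge\k$, use $\sum_j\beta_{n,j}^p\le\beta_{n,1}^{p-q}\sum_j\beta_{n,j}^q$ and let $q\uparrow\k$. The third claim now follows from \eqref{lb}.
\end{proof}

\section{Almost sure logarithmic asymptotics}

We start by separating the largest factor of $\bar T_n$. Let
\[
 S_n=\bar T_n-2B_1G_1=n+2\sum_{j\ge2}B_jG_j .
\]
Since $\gamma$ is arbitrary in an open interval, the next lemma also applies with $n^\gamma$ replaced by any constant multiple of it.

\begin{lem}\label{lem:top}
$P$-a.s., uniformly in real $t\le n^\gamma$,
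\begin{equation}\label{top}
 P_\w(T_n>t)\sim P_\w(\bar T_n>t)\sim E_\w\big[1\wedge e^{-\la_n(t-S_n)}\big].
\end{equation}
In particular, uniformly in $t\le n^\gamma$ and $k\ge0$,
\begin{equation}\label{ratio}
 P_\w(T_n>t-k)\le(1+o(1))\,e^{\la_nk}\,P_\w(T_n>t).
\end{equation}
\end{lem}

\begin{proof}
For $s\ge0$ we have $P_\w(2B_1G_1>s)=(1-\beta'_{n,1}/\beta_{n,1})e^{-2\la_n(\fl{s/2}+1)}$. By Proposition \ref{prop:as}(3), it follows that $P_\w(2B_1G_1>s)\sim1\wedge e^{-\la_ns}$ uniformly in all real $s$. Conditioning on $S_n$ gives the second relation in \eqref{top}. The expectation there is at least $\exp(-n^{\gamma-1/\k+o(1)})$. This is much larger than $e^{-cm_n}$ because $\gamma-1/\k<1$, so Lemma \ref{lem:refl} gives the first relation. Inequality \eqref{ratio} is immediate from \eqref{top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:as}]
By Lemmas \ref{lem:refl} and \ref{lem:top}, we may use $T_n$ and $\bar T_n$ interchangeably in estimates of the upper tail. Fix a small $\delta>0$, and write $\pi_n(y)=P_\w(T_n>E_\w[T_n]+y)$.

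We begin with (2). For $0\le\theta\le(1-\delta)\la_n$, formula \eqref{cgf} gives $\Lambda_n''(\theta)\le\delta^{-2}\sum_j\la_{n,j}^{-2}$. In the stated range of $y$, Proposition \ref{prop:as}(3) shows that
\[
 \la_n\sum_j\la_{n,j}^{-2}=o(y),\qquad\sqrt{V_n}=o(y),\qquad\la_ny\to\infty.
\]
Chernoff's bound with $\theta=(1-\delta)\la_n$ yields $-\log\pi_n(y)\ge(1-\delta-o(1))\la_ny$. On the other hand, $\pi_n(-2\sqrt{V_n})\ge3/4$ by Chebyshev's inequality. So \eqref{ratio} gives $\pi_n(y)\ge\frac12e^{-\la_n(y+2\sqrt{V_n})}$. This proves (2).

For (1), fix $p$ with $2<p<\k\wedge3$. The derivative of $\sinh^{-2}w$ is bounded in absolute value by $Cw^{-3}$, and $\la'_{n,j}\ge\la_{n,j}\ge\la_n$. So for $0\le\theta\le(1-\delta)\la_n$,
\[
 |\Lambda_n''(\theta)-\Lambda_n''(0)|\le C\delta^{-3}\la_n\sum_j\la_{n,j}^{-3}\le C\delta^{-3}\la_n^{p-2}\sum_j\la_{n,j}^{-p}=o(n).
\]
By \eqref{qvar}, $\Lambda_n''(\theta)\sim\s^2n$ uniformly in this range. Now $H_n(y)$ is the maximum of the concave function $\theta y-\s^2n\theta^2/2$ over $[0,\la_n]$. If $\theta_y$ is the maximizer, then $H_n(y)\ge\s^2n\theta_y^2/2$. Chernoff's bound with $\theta=(1-\delta)\theta_y$ thus gives $-\log\pi_n(y)\ge(1-\delta-o(1))H_n(y)$.

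For the opposite bound let $y_\delta=(1-2\delta)\s^2n\la_n$, and note that $y_\delta/\sqrt n\to\infty$. If $y\le y_\delta$, tilt the law of $\bar T_n$ by $\theta=(1+\delta)y/(\s^2n)\le(1-\delta)\la_n$. Under the tilted law, $\bar T_n-E_\w[T_n]$ has mean $(1+\delta+o(1))y$ and variance $O(n)=o(y^2)$. It therefore lies in $(y,(1+2\delta)y)$ with probability tending to one. Undoing the tilt gives
\[
 -\log\pi_n(y)\le(1+C\delta+o(1))\,\frac{y^2}{2\s^2n}.
\]
If $y>y_\delta$, we combine this bound at $y_\delta$ with \eqref{ratio} to get
\[
 -\log\pi_n(y)\le(1+C\delta+o(1))H_n(y_\delta)+\la_n(y-y_\delta)\le(1+C\delta+o(1))H_n(y).
\]

It remains to treat the lower tail. For $\theta\le0$, let $v_i(\theta)$ be the quenched variance of $\tau_i=T_i-T_{i-1}$ under the tilt $\theta$. The variable $\sup_{-\delta\le\theta\le0}|v_1(\theta)-v_1(0)|$ tends to $0$ with $\delta$. It is at most $E_\w[\tau_1^2]$, which is integrable for $\k>2$. By the ergodic theorem, the second derivative $\sum_{i\le n}v_i(\theta)$ of $\log E_\w[e^{\theta T_n}]$ is asymptotic to $\s^2n$ uniformly on $[-\delta_n,0]$, for any $\delta_n\to0$. The Chernoff and tilting arguments above now apply with $\theta=-(1\mp\delta)y/(\s^2n)$.
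\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mdp}]
Let $b_n=\sqrt n/u_n$ and $y=wu_n\sqrt{V_n}\sim w\s n/b_n$. If $b_n\la_n\to\infty$, then eventually $y\le\s^2n\la_n$, so that $H_n(y)\sim w^2u_n^2/2$. In general $H_n(y)\le\la_ny\sim w\s b_n\la_nu_n^2$. Now apply Theorem \ref{th:as}(1) and Proposition \ref{prop:as}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slow}]
Let $k=k(n)=\lceil vn\rceil$ and $k'=k'(n)=k+m_k$. By Lemma \ref{lem:refl},
\[
 P_\w(T_k>n)\le P_\w(X_n<vn)\le P_\w(T_{k'}>n)+e^{-cm_k}
\]
for large $n$. Both $n-E_\w[T_k]$ and $n-E_\w[T_{k'}]$ are asymptotic to $(1-v/\vp)n$. Theorem \ref{th:as}(2) therefore gives, $P$-a.s.,
\begin{equation}\label{sand}
 (1-o(1))\,\la_{k'}\le\frac{L_n}{(1-v/\vp)n}\le(1+o(1))\,\la_k .
\end{equation}
By Theorem \ref{th:allk}(3), both $n^{1/\k}\la_k$ and $n^{1/\k}\la_{k'}$ converge in law to $(\Gamma_1/(c_0v))^{1/\k}$. This proves (1).

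The upper bound in (2) follows from \eqref{sand} and Proposition \ref{prop:as}(2). For the lower bound, let $j$ run along a sequence realizing the upper limit in that proposition, and take the largest $n$ with $k'(n)\le j$. Then $vn\sim j$ and $\la_{k'(n)}\ge\la_j$.

For (3), note that $\la_{k'}\ge\la_n$ eventually, so Proposition \ref{prop:as}(1) settles the convergent case. In the divergent case apply it to the sequence $j\mapsto b_{\fl{j/v}}$, and use $k(\fl{j/v})=j$.
\end{proof}

\section{Asymptotics with vanishing relative error}

For $M\ge1$ let $\mathcal G_{n,M}$ be the event that
\begin{gather*}
 M^{-1}\le n^{1/\k}\la_n\le M,\qquad\la_{n,2}\ge(1+1/M)\la_n,\\
 \sum_j(n^{1/\k}\la_{n,j})^{-r-1}\le M,\qquad\sum_j(m_n^{1/\k}\la'_{n,j})^{-r-1}\le M,
\end{gather*}
and, if $\k>2$, that $\sum_j\beta_{n,j}^2\le Mn$. By Proposition \ref{prop:pois},
\[
 \lim_{M\to\infty}\liminf_{n\to\infty}P(\mathcal G_{n,M})=1 .
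\]
To prove Theorems \ref{th:main} and \ref{th:allk}(1), it is thus enough to fix $M$, $A$ and an environment satisfying the almost sure statements above, and to show that the relative errors vanish along those $n$ for which $\mathcal G_{n,M}$ occurs. We work in this setting until those proofs are complete. Constants may depend on $M$ and $A$.

Let $\Lambda_n^S(z)=\log E_\w[e^{zS_n}]$, and let $\mathcal J_n=[-An^{-1/\k},\la_n]$.

\begin{lem}\label{lem:expand}
There is $c>0$ such that, uniformly for complex $z$ within distance $cn^{-1/\k}$ of $\mathcal J_n$,
\[
 \Lambda_n^S(z)=K_n(z)+\log\Psi_n(z)+o(1),\qquad\log\Psi_n(z)=O(1),
\]
and the first and second derivatives of $\Lambda_n^S-K_n$ are $O(n^{1/\k})$ and $O(n^{2/\k})$ respectively. If $\k\ge2$, then $K_n''(z)\sim V_n$ in the same region.
\end{lem}

\begin{proof}
Let $\eta(w)=\log(2w/(e^{2w}-1))$. Then
\begin{equation}\label{psi}
 \psi_\la(z)=-\log(1-z/\la)+\eta(z-\la)-\eta(-\la).
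\end{equation}
The function $\eta'$ is analytic and bounded on $|\operatorname{Im}w|\le2$. So, if $\psi_\la^{[r]}$ denotes the Taylor polynomial of degree $r$ at $0$,
\[
 \psi_\la(z)=\psi_\la^{[r]}(z)-\log\cE_r(z/\la)+O(|z|^{r+1})
\]
uniformly in $\la$ and in $|z|\le1$ with $\operatorname{Re}z<\la$. Consider the domain
\[
 U_n=\big\{z:\ |z|<2(A+M)n^{-1/\k},\ \operatorname{Re}z<(1+1/(2M))\la_n\big\}.
\]
By Lemma \ref{lem:refl}, the Taylor polynomial of $\Lambda_n$ of degree $r$ is $K_n+o(1)$ on $U_n$. Also $n|z|^{r+1}\to0$ there. Summing the expansion over $j\ge2$ and comparing with \eqref{cgf} gives
\[
 \Lambda_n^S(z)=K_n(z)-\psi^{[r]}_{\la_n}(z)+\psi^{[r]}_{\la'_{n,1}}(z)-\sum_{j\ge2}\log\cE_r\Big(\frac z{\la_{n,j}}\Big)+\sum_{j\ge2}\log\cE_r\Big(\frac z{\la'_{n,j}}\Big)+o(1).
\]
The primed terms are $o(1)$, since $\sum_j|z/\la'_{n,j}|^{r+1}\le C(m_n/n)^{(r+1)/\k}$. By \eqref{psi}, $\psi^{[r]}_{\la_n}(z)=\sum_{k=1}^r(z/\la_n)^k/k+O(|z|)$. This proves the expansion on $U_n$.

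For $z\in U_n$ and $j\ge2$, the ratio $z/\la_{n,j}$ is bounded and $\operatorname{Re}(1-z/\la_{n,j})\ge c$. Hence $|\log\cE_r(z/\la_{n,j})|\le C|z/\la_{n,j}|^{r+1}$, and $\log\Psi_n$ is bounded on $U_n$. The distance from $\mathcal J_n$ to the complement of $U_n$ is at least a constant times $n^{-1/\k}$, so Cauchy's estimates give the bounds on the derivatives.

Finally, \eqref{cgf}, \eqref{psi} and Proposition \ref{prop:as}(3) show that
\begin{equation}\label{cum}
 |\chi_{k,n}|\le Cn+C\sum_j\la_{n,j}^{-k}\le n^{1+o(1)},\qquad1\le k\le r.
\end{equation}
If $r=2$, then $K_n''=V_n$. If $r\ge3$, then \eqref{cum} gives $K_n''(z)=V_n+o(n)$, and we use \eqref{qvar}.
\end{proof}

For $\theta\in\mathcal J_n$, let $P^\theta$ be the law of $S_n$ tilted by $e^{\theta S_n-\Lambda_n^S(\theta)}$, with expectation $E^\theta$. When $\theta\le0$ we tilt the independent summand $2B_1G_1$ in the same way, so that $\bar T_n$ is also defined under $P^\theta$. Let $\mathcal N$ be a standard normal variable.

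\begin{lem}\label{lem:llt}
Let $\k>2$. Uniformly in $\theta\in\mathcal J_n$ and in unimodal functions $g:\mathbb R\to[0,1]$,
\[
 E^\theta\big[g(S_n-K_n'(\theta))\big]=E\big[g(\sqrt{V_n}\,\mathcal N)\big]+o\Big(1\wedge\frac{\|g\|_{L^1}}{\sqrt n}\Big)+O(n^{-1/2}),
\]
where the expectation on the right is over $\mathcal N$ only. For $\theta\le0$ the same holds with $\bar T_n$ in place of $S_n$.
\end{lem}

\begin{proof}
We first prove the local limit theorem
\begin{equation}\label{llt}
 \sup_{\theta\in\mathcal J_n}\ \sup_{k\in n+2\Z}\bigg|\frac{\sqrt{V_n}}2P^\theta(S_n=k)-\Phi'\Big(\frac{k-K_n'(\theta)}{\sqrt{V_n}}\Big)\bigg|\to0 .
\end{equation}
Since $n^{1/\k}=o(\sqrt n)$, Lemma \ref{lem:expand} and Taylor's formula give
\[
 \Lambda_n^S\Big(\theta+\frac{i\alpha}{\sqrt{V_n}}\Big)-\Lambda_n^S(\theta)-\frac{i\alpha K_n'(\theta)}{\sqrt{V_n}}\to-\frac{\alpha^2}2,
\]
uniformly in $\theta\in\mathcal J_n$ and locally uniformly in real $\alpha$. By Fourier inversion and dominated convergence, \eqref{llt} will follow from
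\begin{equation}\label{dom}
 |E^\theta[e^{i\alpha S_n}]|\le e^{-cn\alpha^2},\qquad|\alpha|\le\pi/2 .
\end{equation}

By Lemma \ref{lem:spec}(1) and the law of large numbers, $\sum_j\beta_{n,j}\ge cn$. This sum has at most $2n$ non-zero terms, and $\sum_j\beta_{n,j}^2\le Mn$. By the Cauchy-Schwarz inequality, at least $c'n$ of the $\beta_{n,j}$ exceed some $c'>0$. All but $m_n+1$ of the corresponding indices satisfy $j\ge2$ and $\beta'_{n,j}=0$, so that $B_j=1$. For each of them $\la_{n,j}$ is bounded, and
\[
 |E^\theta[e^{2i\alpha G_j}]|^2=\Big(1+\frac{\sin^2\alpha}{\sinh^2(\la_{n,j}-\theta)}\Big)^{-1}\le e^{-c\alpha^2},\qquad|\alpha|\le\pi/2 .
\]
The summands of $S_n$ remain independent after tilting, so \eqref{dom} and \eqref{llt} hold. For $\theta\le0$, the tilted mean of $2B_1G_1$ is at most $2\beta_{n,1}=o(\sqrt n)$. Convolving with this variable shows that \eqref{llt} also holds for $\bar T_n$ in that range.

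Now add to $S_n$ an independent uniform variable $U$ on $(-1,1)$. The total variation of $g$ is at most $2$, and all point probabilities are $O(n^{-1/2})$. So this changes the expectation in the lemma by $O(n^{-1/2})$. By \eqref{llt} the density of $(S_n+U-K_n'(\theta))/\sqrt{V_n}$ converges to $\Phi'$ uniformly, and hence also in $L^1$. These two modes of convergence give the errors $o(\|g\|_{L^1}/\sqrt n)$ and $o(1)$ respectively. The argument for $\bar T_n$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and Theorem \ref{th:allk}(1)]
For $\theta\in[0,\la_n]$, let $g_\theta(w)=e^{-\theta w}$ for $w\ge0$ and $g_\theta(w)=e^{(\la_n-\theta)w}$ for $w<0$. This function is unimodal with maximum $1$. By \eqref{top} and Lemma \ref{lem:expand}, uniformly in $\theta\in[0,\la_n]$ and $t\le n^\gamma$,
\begin{equation}\label{tilt}
 P_\w(T_n>t)\sim e^{K_n(\theta)-\theta t}\,\Psi_n(\theta)\,E^\theta[g_\theta(S_n-t)].
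\end{equation}

Let $\k>2$ and $t=K_n'(\theta)$, so that $t=O(n)$. Put $a=\theta\sqrt{V_n}$ and $b=(\la_n-\theta)\sqrt{V_n}$. Then
\[
 E[g_\theta(\sqrt{V_n}\,\mathcal N)]=\cM(a)+\cM(b),\qquad\|g_\theta\|_{L^1}=\sqrt{V_n}\,(1/a+1/b).
\]
Since $\cM(a)\ge c/(1+a)$ for $a\ge0$, the sum $\cM(a)+\cM(b)$ is at least $c\,(1\wedge(1/a+1/b))$. It is also at least $cn^{1/\k-1/2}$. Both errors in Lemma \ref{lem:llt} are therefore of smaller order, and Theorem \ref{th:main}(1) follows.

For $t\ge t_n^*$, take $\theta=\la_n$ in \eqref{tilt}. Lemma \ref{lem:llt}, applied to $g(w)=g_{\la_n}(w+t_n^*-t)$, gives
\[
 E^{\la_n}[g_{\la_n}(S_n-t)]=\Phi\Big(\frac{t-t_n^*}{\sqrt{V_n}}\Big)+O\Big(\frac1{\la_n\sqrt{V_n}}\Big)+o(1).
\]
The first term is at least $1/2$ and $\la_n\sqrt{V_n}\to\infty$. This proves Theorem \ref{th:main}(2).

For $\theta\in[-An^{-1/\k},0]$ and $t=K_n'(\theta)$ we have
\[
 P_\w(\bar T_n\le t)=e^{\Lambda_n(\theta)-\theta t}\,E^\theta\big[e^{|\theta|(\bar T_n-t)};\,\bar T_n\le t\big].
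\]
As above, Lemma \ref{lem:llt} shows that the expectation is asymptotic to $\cM(|\theta|\sqrt{V_n})$. By \eqref{psi}, $\Lambda_n(\theta)=\Lambda_n^S(\theta)-\log(1-\theta/\la_n)+o(1)$. This gives the formula in Theorem \ref{th:main}(3) for $\bar T_n$. That formula is at least $\exp(-Cn^{1-2/\k})$, so by Lemma \ref{lem:refl} it also holds for $T_n$.

Finally, let $\k>0$ be arbitrary. We have $V_n\ge\Var_\w(2B_1G_1)-o(1)\ge cn^{2/\k}$, and $K_n''=0$ if $\k<2$. So, by Lemma \ref{lem:expand}, under $P^{\la_n}$ the variable $S_n$ has mean $t_n^*+O(\sqrt{V_n})$ and variance $O(V_n)$. For $t\ge t_n^*+h_n\sqrt{V_n}$, Chebyshev's inequality gives
\[
 1\ge E^{\la_n}[g_{\la_n}(S_n-t)]\ge P^{\la_n}(S_n\le t)\ge1-O(h_n^{-2}).
\]
Together with \eqref{tilt}, this proves Theorem \ref{th:allk}(1).
\end{proof}

\subsection{The position of the walk}

\begin{proof}[Proof of Theorem \ref{th:allk}(2)]
Clearly $P_\w(T_n>t)\le P_\w(X_t<n)$. For the other direction, let $D$ be the last time at which the walk is strictly to the left of its starting point, with $D=0$ if there is no such time. Let $D_n$ be the same quantity for the walk $(X_{T_n+k})_{k\ge0}$. It is independent of $T_n$ under $P_\w$.

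If $X_t<n$ and $t\le n^\gamma$, then $T_n>t-(D_n\wedge n^\gamma)-1$. By \eqref{ratio}, $P$-a.s.\ and uniformly in $t\le n^\gamma$,
\begin{equation}\label{pos}
 P_\w(X_t<n)\le(1+o(1))\,E_\w^n\big[e^{\la_n(D\wedge n^\gamma)}\big]\,P_\w(T_n>t).
\end{equation}

To bound the tail of $D$, choose $\gamma'\in(\gamma,1+1/\k)$ and let $j=\lceil k^{1/\gamma'}\rceil$. By Lemmas \ref{lem:spec} and \ref{lem:refl} and Proposition \ref{prop:as}(3), $E_\w[T_j]\le j^{\max\{1,1/\k\}+o(1)}=o(k)$. Lemma \ref{lem:refl} and Theorem \ref{th:as}(2), applied with $\gamma'$, now give
\[
 P_\w(D>k)\le P_\w(T_j>k)+e^{-cm_j}\le\exp\big(-k^{1-1/(\k\gamma')+o(1)}\big),\quad P\text{-a.s.}
\]
Fix $b$ with $1-1/(\k\gamma)<b<1-1/(\k\gamma')$. Then $E_\w[\exp(D^b)]<\infty$, $P$-a.s.

Put $\delta_n=n^{-\gamma(1-b)}$. We have $\la_n\le\delta_n$ eventually, and $\delta_n(D\wedge n^\gamma)\le D^b$. By dominated convergence, $E_\w[e^{\delta_n(D\wedge n^\gamma)}]\to1$, $P$-a.s. By shift invariance of $P$, the same expectation started from $n$ tends to $1$ in $P$-probability. Inserting this in \eqref{pos} completes the proof.
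\end{proof}

\subsection{The range of the Gaussian approximation}

\begin{proof}[Proof of Corollary \ref{cor:cramer}]
Let $t=E_\w[T_n]+u\sqrt{V_n}$. Suppose first that $|u|=o(n^{1/2-1/\k})$. By Lemma \ref{lem:expand}, the equation $K_n'(\theta)=t$ has a solution $\theta\sim u/\sqrt{V_n}$. On $\mathcal G_{n,M}$ we have $\theta/\la_n\to0$ and $\Psi_n(\theta)\to1$. Also $\cM(|\theta|\sqrt{V_n})\sim\cM(|u|)$, and $\cM((\la_n-\theta)\sqrt{V_n})=o(\cM(|u|))$. Let $\mathcal R_n(u)$ be $(1-F_{n,\w}(u))/(1-\Phi(u))$ for $u\ge0$, and $F_{n,\w}(u)/\Phi(u)$ for $u<0$. Theorem \ref{th:main} gives
\begin{equation}\label{R}
 \mathcal R_n(u)\simeq\exp\big(K_n(\theta)-\theta t+u^2/2\big).
\end{equation}

Let $\k<3$. Then $K_n$ is quadratic, $\theta=u/\sqrt{V_n}$, and the exponent in \eqref{R} is zero. This proves sufficiency in (1). Next take $u=wz_n$. By Proposition \ref{prop:pois}, $(\theta/\la_{n,j})_j\Rightarrow(w\xi_j)_j$ in $\ell^3$, and $w\xi_1\ne1$ a.s. If $\theta/\la_n\le1-\e$, then Theorem \ref{th:main}(1) and the relation $\cM(a)\sim1/(a\sqrt{2\pi})$ as $a\to\infty$ give
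\[
 \mathcal R_n(u)\simeq\frac{\Psi_n(\theta)}{1-\theta/\la_n}=\prod_j\cE_2(\theta/\la_{n,j})^{-1}.
\]
Theorem \ref{th:main}(3) gives the same formula for $u=-wz_n$. If $\theta\ge\la_n$, then by Theorem \ref{th:main}(2),
\[
 \mathcal R_n(u)\ge(1+o(1))\,\frac{\Psi_n(\la_n)}{2\cM(u)}\,e^{(u-\la_n\sqrt{V_n})^2/2},
\]
which tends to infinity in probability. This proves (2). The limit in (2) is infinite with positive probability for every $w>0$, so necessity in (1) follows.

Let $\k\ge3$. Then $z_n=o(n^{1/2-1/\k})$, so \eqref{R} applies for $|u|\le wz_n$. With probability tending to one, $\chi_{3,n}=\sum_{i\le n}E_\w[(\tau_i-E_\w[\tau_i])^3]$ lies between two positive multiples of $n$ if $\k>3$, and of $n\log n$ if $\k=3$. For $\k>3$ this follows from the ergodic theorem, since the summands are integrable and are positive by \cite[Section 4]{AP20}. For $\k=3$ it is proved in \cite[Sections 3.1 and 4.1]{AP20}. With \eqref{cum} we obtain
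\[
 K_n(s)-st=\tfrac12V_ns^2-su\sqrt{V_n}+(1+o(1))\tfrac16\chi_{3,n}s^3,\qquad|s|\le n^{-1/\k}.
\]
The left side is convex in this range and is minimized at $s=\theta$. Evaluating it at $\theta$ and at $u/\sqrt{V_n}$ shows that the exponent in \eqref{R} equals $(1+o(1))\chi_{3,n}u^3/(6V_n^{3/2})$. This is of exact order $(u/z_n)^3$, which proves (1).
\end{proof}

\appendix
\section{The spectral representation}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:spec}]
Set $\w_{a-1}=1$. The transition matrix on $\{a-1,\dots,b\}$ is conjugate to the symmetric tridiagonal matrix $J$ with zero diagonal and $J_{k-1,k}^2=\w_{k-1}(1-\w_k)>0$. Its eigenvalues are simple, are symmetric about $0$, and lie in $(-1,1)$.

For $s>0$, let $Z_k(s)$ be the principal minor of $\mathrm{Id}-\sqrt s\,J$ on $\{a-1,\dots,k\}$, divided by $\w_a\cdots\w_k$. Expanding along the last row gives
\begin{equation}\label{Zrec}
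 Z_k-Z_{k-1}=\rho_k(Z_{k-1}-sZ_{k-2}),\qquad Z_{a-2}=Z_{a-1}=1.
\end{equation}
In particular $Z_k(1)=1$, and so
\begin{equation}\label{Zprod}
 Z_b(s)=\prod_j\frac{1-se^{-2\la_j(I)}}{1-e^{-2\la_j(I)}}=\prod_j\big(1+(1-s)\beta_j(I)\big).
\end{equation}

For $H\subset I$ let $c(H)$ be the number of maximal intervals in $H$. Then
\[
 Z_b(s)=\sum_{H\subset I}(1-s)^{c(H)}\prod_{i\in H}\rho_i .
\]
Indeed, sorting the sets that contain $b$ according to whether they contain $b-1$ shows that the right side satisfies \eqref{Zrec}. The coefficient of $1-s$ gives $\sum_j\beta_j(I)\ge\sum_{i\in I}\rho_i$. The formula also shows that the $\beta_j(I)$ are unchanged when the order of $\rho_a,\dots,\rho_b$ is reversed. By Cauchy's interlacing theorem they do not decrease when $I$ is extended to the right. By the symmetry, the same is true on the left. This proves (1).

For (2) take $s=1+1/x$, and define $Y_k$ by $Z_k/Z_{k-1}=1-Y_k/x$. Then \eqref{Zrec} becomes \eqref{ric}, with $Y_{a-1}=0$. The inequality $\beta_j(I)>x$ is equivalent to $\sqrt s\,e^{-\la_j(I)}>1$. A symmetric matrix is positive definite exactly when its leading principal minors are positive. If none of these minors vanishes, its number of negative eigenvalues is the number of sign changes among them, starting from $1$. These two facts give (2).

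For (3) take $a=-m_n+1$ and $s\in(0,1]$. Let $u_k$ be the generating function of the number of left steps that the reflected walk makes in going from $k$ to $k+1$. Then $u_{a-1}=1$ and $u_k=\w_k+(1-\w_k)su_{k-1}u_k$. Comparing with \eqref{Zrec}, we find $u_k=Z_{k-1}/Z_k$. By the strong Markov property and \eqref{Zprod},
\[
 E_\w\big[s^{(\bar T_n-n)/2}\big]=\frac{Z_{-1}(s)}{Z_{n-1}(s)}=\prod_j\bigg(\frac{\beta'_{n,j}}{\beta_{n,j}}+\Big(1-\frac{\beta'_{n,j}}{\beta_{n,j}}\Big)\frac1{1+(1-s)\beta_{n,j}}\bigg).
\]
Since $\beta'_{n,j}\le\beta_{n,j}$ by (1), the $j$-th factor is the generating function of $B_jG_j$.
\end{proof}

\end{document}
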